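# Single-mode selection in multi-degree-of-freedom systems under discontinuous forcing

Claude

*Autonomous unpublished manuscript*

## Abstract

A linear structure with relay feedback has, after averaging, a limit cycle in each natural mode. Choudhury and Ganesh classified the steady states for two degrees of freedom. For three, their conclusion that only single-mode oscillations are realized rests on simulations. This paper proves that conclusion and extends it to structures of arbitrary size. For every number of modes, each slow-flow trajectory converges to a critical point, and every critical point with two or three active modes is unstable. If at most three single-mode cycles are stable, almost every trajectory converges to one of them. For weak damping and nonresonant frequencies, the result is transferred to the original discontinuous equations. For Heaviside forcing with two self-excited modes, the mixed-mode critical point is proved to be a unique saddle.

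## 1 Introduction

Discontinuous feedback can supply energy to several modes of a structure at once. A designer then needs to know whether the response settles at one natural frequency or retains several. Local analysis of the individual limit cycles cannot answer this, because it does not detect other attractors.

Competition between two modes has been studied since van der Pol [2], and describing functions for two sinusoids are classical [3]. Averaged equations of multimode oscillators often derive from a potential, an idea developed by Kuramitsu and Takase [4]. Single-mode selection has also been found in electromechanical shuttles [5]. Relay systems, however, can display sliding and arbitrarily fast switching [6], so conclusions for smooth models do not transfer automatically.

The closest work is that of Choudhury and Ganesh [1]. For two degrees of freedom, they show that the modal limit cycles exchange stability through a mixed-mode saddle, a sequence they call the stability-axis-flipping (SAF) bifurcation. For three degrees of freedom, they analyze the critical points on the coordinate axes and planes, and exclude other attractors by simulation. For a second, Heaviside-type forcing, they leave the uniqueness of the saddle unproved. To my knowledge, neither gap has since been closed.

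Section 2 treats relay forcing with any number $n\ge3$ of degrees of freedom. The main step is an inequality that yields an unstable direction at every three-mode critical point without locating it. The conclusion is then carried over to the unaveraged equations. Section 3 settles the question about Heaviside forcing. The almost-global results for the relay allow arbitrarily many modes but at most three stable modal cycles. The case of four or more stable cycles is only partly resolved.

## 2 Mathematical Model

Consider the spring–mass chain of [1], with spring constants $k_j$:

$$\mathbf M\ddot{\mathbf x}+\beta\mathbf K\dot{\mathbf x}+\mathbf K\mathbf x=\varepsilon\,\mathrm{sign}(\dot x_n)\,\mathbf e_n,\qquad \beta,\varepsilon>0. \tag{1}$$

Put $\mathbf x=\boldsymbol\Phi\mathbf y$, where $\boldsymbol\Phi$ is the mass-normalized modal matrix. For a chain, every $\Phi_{ni}$ is nonzero. Let $\omega_i$ be the natural frequencies and $A_i$ the modal amplitudes, and define

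$$g_i=\frac{\Phi_{ni}^2}{\omega_i^2},\qquad \nu_i=\frac{\Phi_{ni}^2}{2},\qquad r_i=\frac{\pi\beta}{4\varepsilon}|\Phi_{ni}|\omega_iA_i .$$

The parameters $q$ of [1] are ratios of the *gains* $g_i$. Write $\langle\cdot\rangle$ for the average over independent uniform phases $\theta_j$, and set

$$S=\sum_j r_j\cos\theta_j,\qquad Z=\sum_j r_je^{\mathrm i\theta_j},\qquad W(r)=\frac\pi2\langle|S|\rangle=\langle|Z|\rangle .$$

Thus $W$ is the mean distance traveled by a planar random walk with step lengths $r_j$ (see [7]). In the slow time $\tau=\beta t$, the averaged equations of [1] become

$$r_i'=\nu_i\left(\partial_iW-\frac{r_i}{g_i}\right). \tag{2}$$

Mode $i$ is *active* at $r$ if $r_i\ne0$. Mode $k$ *competes* if $2g_k>g_{\max}$, where $g_{\max}=\max_j g_j$. The SAF boundaries $2g_k=g_{\max}$ are excluded throughout.

**Theorem 1.** *Let $n\ge3$.*

*(a) Every nonzero trajectory of Eq. (2) converges to a nonzero critical point.*

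*(b) A critical point is unstable if it has exactly two or three active modes, or if one of its active modes does not compete.*

*(c) If at most three modes compete, almost every trajectory converges to the single-mode critical point of a competing mode.*

The hypothesis of (c) holds for every 3-DOF system. For larger $n$, note that $\sum_i g_i=(\mathbf K^{-1})_{nn}=\sum_j1/k_j$ is the static compliance at the tip. The hypothesis therefore holds whenever one mode supplies at least 40% of this compliance.

### 2.1 Gradient structure

The function $W$ is convex, homogeneous of degree one, and even in each variable. It is $C^1$ away from the origin.

Call $r$ *singular* if exactly two modes are active and their amplitudes are equal. Call every other nonzero point *regular*. Near a regular point, $W$ is $C^2$. If one amplitude exceeds the sum of the others, this holds because $Z$ never vanishes. If at least three modes are active, it follows from

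$$W=\int_0^\infty\Big(1-\prod_jJ_0(r_jt)\Big)\frac{dt}{t^2},$$

since the twice differentiated integrand is $O(t^{-3/2})$.

In the plane, $\Delta|z|=1/|z|$. The divergence theorem therefore gives

$$\partial_iW=r_ia_i,\qquad a_i=\tfrac12\langle|Z_i|^{-1}\rangle>0, \tag{3}$$

where $Z_i$ is $Z$ with $e^{\mathrm i\theta_i}$ replaced by a uniform point of the unit disk. At regular points, the same identity, or Bessel's equation, gives

$$\partial_i^2W+a_i=P\quad\text{for every }i,\qquad P=\langle|Z|^{-1}\rangle . \tag{4}$$

For an inactive mode, $\partial_i^2W=a_i=P/2$. With three or more active modes, $P=\int_0^\infty\prod_j J_0(r_jt)\,dt$, which is $\pi$ times the density of $S$ at zero.

**Proof of Theorem 1(a).** In the coordinates $r_i/\sqrt{\nu_i}$, Eq. (2) is the gradient descent of

$$V=\sum_i\frac{r_i^2}{2g_i}-W.$$

The derivative of $\sum r_i^2/(2\nu_i)$ along the flow is $W-\sum r_i^2/g_i$. This is positive for small $r\neq0$ and negative for large $r$. Each nonzero trajectory therefore remains in a compact annulus.

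In the variables $\cos\theta_j$, the function $W$ is a parametric integral of a semialgebraic function. Such integrals are definable in the o-minimal structure $\mathbb R_{\rm an,exp}$ [8]. By Kurdyka's theorem [9], gradient trajectories of a definable $C^1$ function on a bounded open set have finite length. The trajectory thus has a limit, which must be a critical point. ∎

### 2.2 Critical points on the axes

The single-mode critical point of mode $k$ is $g_k\mathbf e_k$, where $P=1/g_k$. By Eq. (4), its eigenvalues are

$$\lambda_k=-\frac{\nu_k}{g_k},\qquad \lambda_j=\nu_j\left(\frac1{2g_k}-\frac1{g_j}\right)\quad(j\ne k). \tag{5}$$

It is therefore stable exactly when mode $k$ competes. For $n\le3$ these are the criteria of [1].

### 2.3 Critical points in the planes and in the phase space

At a regular critical point, the Jacobian is $\mathrm{diag}(\nu_i)$ times the symmetric matrix $\nabla^2W-\mathrm{diag}(1/g_i)$. The two have the same number of positive eigenvalues. Each active mode satisfies $1/g_i=a_i$, so the active block of the symmetric matrix is

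$$\mathbf Q(r)=\nabla^2W-\mathrm{diag}(a_i).$$

This matrix contains no system parameters.

**Lemma 1.** *Let $r$ be a regular point with at least two active modes. Then $\mathbf Q(r)$ has a positive eigenvalue if either*

*(i) the largest amplitude is at least the sum of the others, or*

*(ii) at most three modes are active.*

**Proof.** Suppose that $\mathbf Q$ is negative semidefinite. Homogeneity gives $(\mathbf Qr)_i=-a_ir_i$ and $\sum a_ir_i^2=W$, and Eq. (4) gives $Q_{ii}=P-2a_i$. Testing $\mathbf Q$ on the vector $\mathbf e_i-(a_ir_i/W)\,r$ yields

$$P-2a_i+\frac{a_i^2r_i^2}{W}\le0. \tag{6}$$

The numbers $w_i=a_ir_i^2/W$ are positive and sum to one. In terms of them, Eq. (6) reads

$$r_i^2\,\frac PW\le w_i(2-w_i). \tag{7}$$

Relabel and rescale so that the largest amplitude is $r_1=1$. Then Eq. (7) implies $P\le W$.

In case (i), $|Z|$ has the distribution of $|1+Y|$, where $Y\neq0$ is rotation invariant and $|Y|<1$ almost surely. Expanding $(1+Y)^{\pm1/2}$ and applying Parseval's identity gives

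$$W=\sum_{k\ge0}\binom{1/2}{k}^2\langle|Y|^{2k}\rangle,\qquad P=\sum_{k\ge0}(2k-1)^2\binom{1/2}{k}^2\langle|Y|^{2k}\rangle .$$

Hence $P>W$, a contradiction.

The only part of (ii) not covered by (i) is $r=(1,b,c)$ with $1\ge b\ge c$ and $b+c>1$. Appendix A shows that Eqs. (6) and (7) fail there as well. ∎

**Proof of Theorem 1(b).** At a singular point with active modes 1 and 2, $\langle|e^{\mathrm i\theta_1}+e^{\mathrm i\theta_2}|^{-1}\rangle=\infty$. Fatou's lemma and Eq. (3) show that $a_l\to\infty$ on approach to this point, for every other mode $l$. Thus

$$r_l'/r_l=\nu_l(a_l-1/g_l)\to+\infty .$$

A singular critical point is therefore unstable, and no trajectory with $r_l>0$ converges to it.

At a regular critical point with two or three active modes, Lemma 1 gives a positive eigenvalue.

Finally, consider a regular critical point with no positive eigenvalue. Then $\partial_j^2W\le1/g_j$ for every $j$. The left side equals $P/2$ for an inactive mode and $P-1/g_j$ for an active one. In both cases $g_j\le2/P$. For an active mode $k$, convexity gives $1/g_k=P-\partial_k^2W\le P$. Hence $2g_k\ge g_{\max}$, and mode $k$ competes. ∎

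Three-mode critical points do occur, and there can be several. Take $n=3$ with equal gains, so that each ray on which $a_1=a_2=a_3$ carries a critical point. One such ray is $(1,1,1)$. There, symmetry and Lemma 1 make $\mathbf Q$ positive definite on the plane orthogonal to $r$.

Along $(1,1,c)$, the difference $a_3-a_1$ vanishes at $c=1$ with derivative $Q_{33}-Q_{13}>0$, and tends to $+\infty$ as $c\to0$. It therefore has another zero in $(0,1)$. Permuting the modes gives at least four three-mode critical points in all, each of them unstable.

### 2.4 Steady-state response

**Proof of Theorem 1(c).** Since $r_i'/r_i\ge-\nu_i/g_i$, the open orthant is forward invariant. On it, the flow maps are $C^1$ local diffeomorphisms. By (a) and the proof of (b), each trajectory in the orthant converges either to a stable axial point or to a regular critical point with a positive eigenvalue.

Each point of the second kind has a neighborhood in which the trajectories that never leave lie in a $C^1$ submanifold of positive codimension. This is the center-stable manifold theorem [10, Theorem III.7]. Countably many such neighborhoods cover all these points. The preimages of the submanifolds under the integer-time flow maps form a null set, which contains every exceptional initial condition. ∎

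### 2.5 Limit cycles of the unaveraged system

In the variables $z_i=\frac{\pi\beta}{4\varepsilon}\Phi_{ni}(\dot y_i+\mathrm i\omega_iy_i)$, for which $|z_i|=r_i$, Eq. (1) is exactly

$$\dot z_i=\mathrm i\omega_iz_i+\beta f_i(z),\qquad f_i=2\nu_i\Big[\frac\pi4\,\mathrm{sign}\Big(\sum_j\mathrm{Re}\,z_j\Big)-\frac{\mathrm{Re}\,z_i}{g_i}\Big]. \tag{8}$$

Solutions are understood in the sense of Filippov, so they may slide and need not be unique.

**Theorem 2.** *Let $n\ge3$, let at most three modes compete, and let the $\omega_i$ be rationally independent. Fix a bounded measurable set $\mathcal B\subset\mathbb C^n$ and $\eta>0$. For all sufficiently small $\beta$:*

*(a) For each competing mode $k$, Eq. (8) has an orbitally asymptotically stable periodic orbit. As $\beta\to0$, it tends to the circle $|z_k|=g_k$, $z_j=0$ $(j\neq k)$.*

*(b) Outside a subset of $\mathcal B$ of measure less than $\eta$, every solution starting in $\mathcal B$ converges to one of these orbits.*

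The proof is given in Appendix B.

## 3 Modified Mathematical Model

The second forcing of [1] is $\varepsilon\dot x_nH(x_0+x_n)$, where $H$ is the Heaviside function and $x_0>0$. In this section, put

$$r_i=|\Phi_{ni}|A_i,\qquad \tilde q_i=\frac{\varepsilon\Phi_{ni}^2}{\beta\omega_i^2},\qquad \gamma_i=\frac1{\tilde q_i}-\frac12,\qquad h_i=\langle\mathbf 1_{|S|<x_0}\sin^2\theta_i\rangle .$$

By symmetry, $\langle H(x_0+S)\sin^2\theta_i\rangle=\frac14+\frac12h_i$, and the terms in $\sin\theta_i\sin\theta_j$ with $j\neq i$ average to zero. The slow flow is therefore

$$\dot r_i=\varepsilon\nu_i\,(h_i-\gamma_i)\,r_i . \tag{9}$$

**Theorem 3.** *Let all $\tilde q_i<2$.*

*(a) For every $n$, each trajectory of Eq. (9) converges to a critical point.*

*(b) Suppose that two modes have $\tilde q_i>1$, the others have $\tilde q_i<1$, and the axial critical points are hyperbolic. Then at least one of the two modal cycles is stable. If both are stable, there is exactly one mixed-mode critical point with $r\geq0$, and it is a saddle. Otherwise there is none. Almost every trajectory converges to a stable axial point.*

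**Proof.** Let $\psi$ be the even $C^1$ function with $\psi(0)=0$ and $\psi''=\mathbf 1_{|y|<x_0}$, and put $U=\langle\psi(S)\rangle$. Integration by parts gives $\partial_iU=r_ih_i$. The function $U$ is $C^2$ and has a bounded gradient, and each $\gamma_i$ is positive. Equation (9) is thus a gradient system with bounded trajectories, and the argument of Section 2.1 proves (a).

For (b), modes with $\tilde q_i<1$ decay because $h_i\le\frac12<\gamma_i$. Label the other two modes 1 and 2. On the $i$th axis, $h_i$ decreases from $\frac12$ to $0$, with negative derivative for $r_i>x_0$. Each positive half-axis therefore carries one critical point, which is stable along the axis.

Consider a mixed-mode critical point with $r_1\ge r_2>0$. Since $h_1<\frac12$, we have $r_1+r_2>x_0$. Write $c_i=\cos\theta_i$. The planar Jacobian is a positive diagonal matrix times the symmetric matrix with entries

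$$N_{ii}=-2\langle\mathbf 1_{S>x_0}\cos2\theta_i\rangle,\qquad N_{12}=-2\langle\mathbf 1_{S>x_0}c_1c_2\rangle .$$

On the segment $r_1c_1+r_2c_2=x_0$ in $[-1,1]^2$, put $\chi=\sqrt{(1-c_2^2)/(1-c_1^2)}$. Let $\int$ denote integration along it with respect to $r_2\,dc_2$. Integrating over one phase first gives

$$N_{11}=-\frac{2}{\pi^2r_2}\int\frac{c_1}{\chi},\qquad N_{22}=-\frac{2}{\pi^2r_1}\int c_2\chi,$$

$$N_{12}=-\frac{2}{\pi^2r_1}\int c_1\chi=-\frac{2}{\pi^2r_2}\int\frac{c_2}{\chi}.$$

Substituting $c_1=(x_0-r_2c_2)/r_1$, we obtain

$$\det\mathbf N=\frac{4x_0}{\pi^4r_1^2r_2}\left[\int\frac1\chi\int c_2\chi-\int\chi\int\frac{c_2}{\chi}\right]. \tag{10}$$

The determinant is negative if the mean of $c_2$ with weight $\chi$ is smaller than its mean with weight $1/\chi$. There are two cases.

- If $x_0\ge r_1-r_2$, put $c_\pm=(x_0\pm r_1)/r_2$, so that $-1\le c_-<1<c_+$. On the range $c_-<c_2<1$, the function
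$$\chi^2\propto\frac{1-c_2}{c_+-c_2}\cdot\frac{1+c_2}{c_2-c_-}$$
is strictly decreasing, which gives the inequality.
- If $x_0<r_1-r_2$, the range is $-1<c_2<1$, and $\chi(c_2)<\chi(-c_2)$ for $c_2>0$. The first mean is then negative and the second positive.

Every mixed-mode critical point is therefore a hyperbolic saddle. Let there be $m$ of them in each quadrant, and let $\iota_1,\iota_2=\pm1$ be the indices of the axial points. The origin is a source in this plane, and the flow enters every large ellipse $\sum r_i^2/\nu_i=\text{const}$. The Poincaré index theorem gives

$$1+2\iota_1+2\iota_2-4m=1.$$

Thus $m=(\iota_1+\iota_2)/2$, which proves the count and excludes $\iota_1=\iota_2=-1$. Almost-global convergence follows as in Section 2.4. ∎

## 4 Conclusion

For any number of modes, the slow flows of both models converge to critical points. Persistent amplitude modulation and chaos are therefore impossible in them. With relay forcing and at most three competing modes, the eigenvalues in Eq. (5) determine the attractors that almost all trajectories reach. This proves the 3-DOF conclusion of [1], extends it to larger structures, and carries it over to the discontinuous equations. With Heaviside forcing and two self-excited modes, the saddle that mediates the SAF bifurcation is unique.

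One case remains open for the relay. A stable mixed-mode state, if one exists, must have at least four active modes. All of them must compete, and each amplitude must be smaller than the sum of the others. The arguments given here do not exclude such states.

## Appendix A: Instability of three-mode critical points

Let $r=(1,b,c)$ with $1\ge b\ge c$ and $b+c>1$. Suppose that Eqs. (6) and (7) hold.

### A.1 Preliminary estimates

**A bound on $W$.** The function $\kappa(y)=\frac\pi2\langle|y+\cos\theta|\rangle$ equals $\frac\pi2|y|$ for $|y|\ge1$. For $|y|<1$ it satisfies $\kappa(0)=1$ and $\kappa''=(1-y^2)^{-1/2}$. Its Taylor coefficients are thus nonnegative, so $\kappa\le1+(\frac\pi2-1)y^2$ there. In both ranges $\kappa\le1+\pi^2y^2/16$. Averaging over $y=b\cos\theta_2+c\cos\theta_3$ gives

$$W\le1+0.31\,(b^2+c^2). \tag{11}$$

**The two-mode density.** Let $\mathcal K$ be the complete elliptic integral of the first kind, as a function of its parameter. The convolution of two arcsine densities is a standard elliptic integral [11]. For $|y|<u+v$, the density of $u\cos\theta+v\cos\theta'$ is

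$$p(y)=\frac{L(m)}{\pi^2\sqrt{uv}},\qquad m=\frac{y^2-(u-v)^2}{4uv}. \tag{12}$$

Here $L(m)=\mathcal K(1-m)$ for $m>0$, and $L(m)=(1-m)^{-1/2}\mathcal K\big(1/(1-m)\big)$ for $m<0$. Separate the logarithmic singularity by writing

$$L=\ell+\varrho,\qquad \ell(m)=\log\big(4/\sqrt{|m|}\big).$$

**Lemma 2.** *The function $\varrho$ increases on $(0,1]$ from $\varrho(0+)=0$. For $-\frac13\le m<0$,*

$$-\tfrac12|m|\,\ell(m)\le\varrho(m)\le\varrho(|m|).$$

**Proof.** The first statement is classical. The limit is the usual asymptotic formula for $\mathcal K$, and

$$2m\varrho'(m)=1-\int_0^{\pi/2}\frac{\cos^2\phi\,d\phi}{\sqrt{1-(1-m)\sin^2\phi}}>0 .$$

For $m<0$, put $\hat m=|m|/(1+|m|)\le\frac14$ and $\alpha=(1+|m|)^{-1/2}$. Then

$$L(m)=\alpha[\ell(\hat m)+\varrho(\hat m)],\qquad \ell(m)=\ell(\hat m)+\log\alpha .$$

Hence $L(m)\ge\alpha\ell(m)\ge(1-|m|/2)\ell(m)$, which is the lower bound. Also,

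$$\varrho(m)=\alpha\varrho(\hat m)-(1-\alpha)\ell(\hat m)-\log\alpha\le\varrho(\hat m)\le\varrho(|m|),$$

because $-\log\alpha\le2(1-\alpha)$ and $\ell(\hat m)\ge\log8>2$. ∎

**Averages of the logarithm.** Let $m=(\cos^2\theta-x^2)/(4\sigma^2)$, where $x=\cos\phi\in[0,1]$ and $\sigma>0$. The Fourier series

$$\log|\cos2\theta-\cos2\phi|=-\log2-2\sum_{k\ge1}\frac{\cos2k\phi\,\cos2k\theta}{k}$$

gives

$$\langle\ell(m)\rangle=\log(16\sigma),\qquad\langle\ell(m)\cos2\theta\rangle=x^2-\tfrac12 . \tag{13}$$

### A.2 The case $b-c\le\frac12$

Put $\delta=b-c$ and $\sigma=\sqrt{bc}\le1$. Then $4\sigma^2=(b+c)^2-\delta^2>\frac34$, so $\sigma>0.433$. Let $p$ be the density (12) with $(u,v)=(b,c)$. Averaging over the first phase gives

$$P=\pi\langle p(\cos\theta)\rangle,\qquad a_1=\int_{-1}^1\sqrt{1-y^2}\,p(y)\,dy=\pi\langle\sin^2\theta\;p(\cos\theta)\rangle .$$

In these averages, $m=(\cos^2\theta-\delta^2)/(4\sigma^2)$ lies in $[-\mu,1)$, where $\mu=\delta^2/(4\sigma^2)<\frac13$.

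Let $m_*$ be the value of $m$ at $\cos2\theta=0$. Since $\delta^2\le\frac14$, we have $m_*\ge\mu$. Lemma 2 then shows that $\cos2\theta\,[\varrho(m)-\varrho(m_*)]\ge0$ for almost every $\theta$. Thus $\langle\varrho\cos2\theta\rangle\ge0$, and Eq. (13) yields

$$2a_1-P=-\frac{\langle L\cos2\theta\rangle}{\pi\sigma}\le\frac{1-2\delta^2}{2\pi\sigma}. \tag{14}$$

Next put $\Lambda=\log(16\sigma)+\frac12>2.43$. By Eq. (13),

$$2\pi\sigma a_1=\Lambda-\delta^2+2\langle\varrho\sin^2\theta\rangle .$$

The function $\varrho$ can be negative only where $|\cos\theta|<\delta$, and $\langle\mathbf 1_{|\cos\theta|<\delta}\sin^2\theta\rangle\le2\delta/\pi$. Lemma 2 therefore gives

$$2\langle\varrho\sin^2\theta\rangle\ge-\frac{\delta^2}{\pi\sigma}\sqrt\mu\,\log\frac4{\sqrt\mu}\ge-\frac{1.12\,\delta^2}{\pi\sigma}\ge-0.83\,\delta^2 .$$

The middle step uses $\sqrt\mu\le1/\sqrt3$ and the monotonicity of $x\log(4/x)$ on $(0,1]$. Consequently,

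$$(2\pi\sigma a_1)^2\ge(\Lambda-1.83\,\delta^2)^2\ge\Lambda^2(1-1.51\,\delta^2).$$

On the other hand, Eq. (6) states that $a_1^2\le(2a_1-P)W$. With Eqs. (11) and (14), and $b^2+c^2=2\sigma^2+\delta^2$, this gives

$$(2\pi\sigma a_1)^2\le2\pi\sigma(1-2\delta^2)(1+0.62\,\sigma^2+0.31\,\delta^2)\le2\pi\sigma\cdot1.62\,(1-1.69\,\delta^2).$$

Comparing the two bounds, $\Lambda^2/\sigma\le3.24\pi<10.2$. But $\Lambda^2/\sigma$ decreases with $\sigma$ because $\Lambda>2$. It is therefore at least $(\log16+\frac12)^2>10.7$, a contradiction.

### A.3 The case $b-c>\frac12$

Here $b>\frac34$ and $c<b-\frac12\le\frac12$, so $\sqrt b/c\ge2$. Use the density (12) with $(u,v)=(1,b)$, so that $P=\pi\langle p(c\cos\theta)\rangle$. In this average,

$$m\ge-\frac{(1-b)^2}{4b}\ge-\frac1{48},$$

and Lemma 2 gives $\varrho\ge-0.035$. Equation (13) applies with $x=(1-b)/c<1$ and $\sigma=\sqrt b/c$. Hence

$$\sqrt b\,P\ge\frac{\log32-0.035}{\pi}>1.09 .$$

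Now add Eq. (7) for $i=1$ and $i=2$. Since $w_1+w_2\le1$, this gives $(1+b^2)P\le\frac32W$. Using Eq. (11), $c\le\frac12$ and $1+b^2\ge2b$, we find

$$\sqrt b\,P\le0.465\sqrt b+\frac{0.576}{\sqrt b}<1.07\qquad\left(\tfrac34\le b\le1\right).$$

This contradiction completes the proof of Lemma 1.

## Appendix B: From the slow flow to the equations of motion

The proof of Theorem 2 uses the usual averaging argument, with attention to the discontinuity. Put $\zeta_i=e^{-\mathrm i\omega_it}z_i$. By Eq. (3), the torus average of the perturbation in these variables is

$$\bar f_i(\zeta)=\nu_i\big(a_i(|\zeta_1|,\dots,|\zeta_n|)-1/g_i\big)\zeta_i .$$

Thus $\zeta'=\bar f(\zeta)$ is Eq. (2) with constant phases.

**Step 1: periodic orbits with basins independent of $\beta$.** Let mode $k$ compete. On the section $z_k>0$, use the coordinates $\xi=(z_k-g_k,(z_j)_{j\ne k})$. For small $\xi$ and $\beta$, the relay switches exactly twice per revolution. At each switch, both vector fields cross the switching surface transversally in the same direction. The return map is therefore smooth in $(\xi,\beta)$:

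$$F(\xi)=\mathbf R\xi+\beta G(\xi)+O(\beta^2).$$

The isometry $\mathbf R$ fixes the first coordinate and rotates each $z_j$ by $2\pi\omega_j/\omega_k$. For fixed $N$, in the $C^1$ norm,

$$F^N(\xi)=\mathbf R^N\big(\xi+N\beta G_N(\xi)\big)+O(\beta^2),\qquad G_N(\xi)=\frac1N\sum_{l=0}^{N-1}\mathbf R^{-l-1}G(\mathbf R^l\xi).$$

By Weyl's equidistribution theorem, $G_N$ converges in $C^1$ to its average $\bar G$ over the phases of the $z_j$.

To identify $\bar G$, let $\beta I_i$ be the first-order increment of $\zeta_i$ over one revolution. The first-order change in the return time is $\beta T_1$, where $T_1=-\mathrm{Im}\,I_k/(\omega_kz_k)$. The components of $\mathbf R^{-1}G$ are then $\mathrm{Re}\,I_k$ and $I_j+\mathrm i\omega_jz_jT_1$. Averaging replaces $I_i$ by $(2\pi/\omega_k)\bar f_i$. Since $\bar f_k$ is real on the section, $T_1$ has mean zero. Hence $\bar G=(2\pi/\omega_k)\bar f$.

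In particular, $\bar G(0)=0$, and $D\bar G(0)$ is diagonal and negative definite by Eq. (5). Fix $\lambda>0$ and a small ball $|\xi|\le d$ on which $v\cdot D\bar G\,v\le-3\lambda|v|^2$. Given $s\in(0,1)$, choose $N$ such that

$$\|DG_N-D\bar G\|\le\lambda,\qquad |G_N(0)|\le\lambda sd/4 .$$

For small $\beta$, the map $F^N$ has Lipschitz constant at most $1-\lambda N\beta$ on the ball, and $|F^N(0)|\le\lambda N\beta sd/2$. It is thus a contraction of the ball, with a fixed point satisfying $|\xi^*|\le sd/2$.

The point $F(\xi^*)$ also lies in the ball and is fixed by $F^N$, so it equals $\xi^*$. As $s$ is arbitrary, this proves (a). As $d$ is fixed, the orbit attracts a neighborhood of the limiting circle that does not depend on $\beta$.

**Step 2: averaging over a finite slow time.** Take $\beta_l\to0$ and solutions whose initial values tend to a point $z^0$ with no zero component. The functions $\zeta^l(\tau)$ are uniformly Lipschitz on any interval $[0,T]$. A subsequence therefore converges uniformly to some $\zeta$.

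On an interval of length $h$ starting at a time $\tau_0$ with $\zeta(\tau_0)\ne0$, replace $\zeta^l$ by $\zeta(\tau_0)$. This changes the relay output only at times when the frozen switching function is $O(h)$. By equidistribution, the limiting fraction of such times is at most $\langle\mathbf 1_{|S|\le Ch}\rangle$, which tends to zero with $h$. The frozen integrand is Riemann integrable on the torus, so its time average converges to $\bar f(\zeta(\tau_0))$.

It follows that $\zeta'=\bar f(\zeta)$. This solution is unique, because its components remain nonzero and $\bar f$ is $C^1$ there.

**Step 3: conclusion.** Consider the initial conditions with no zero component whose averaged trajectories converge to a stable axial point. They form an open set, which has full measure by Theorem 1(c). Choose a compact subset containing all of $\mathcal B$ except for a set of measure less than $\eta$.

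If (b) failed along a sequence $\beta_l\to0$, the exceptional initial values would accumulate at a point $z^0$ of this compact set. The averaged trajectory from $z^0$ enters one of the neighborhoods of Step 1 in finite time. By Step 2, so do the exceptional solutions along a subsequence. They then converge to a periodic orbit, a contradiction. ∎
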